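\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[centering]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The inversion problem for tournaments:\\ a quadratic vertex kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a polynomial kernel, with parameter $k$, for deciding whether
  a tournament can be made transitive by $k$ inversions.  This answers a
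  question of Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald, and Silva.
  Our algorithm is deterministic and returns a subtournament on fewer
  than $202(k+2)^2$ vertices that has the same answer as the input.  We
  then extend the result to the minimum rank of a tournament over the
  field of order~2, and to oriented graphs in which few vertices have a
  non-neighbor.
\end{abstract}

\noindent{\small\textbf{AMS Subject Classification (2020):} 68Q27
(Primary); 05C20, 05C50, 05C85 (Secondary).}

\medskip

\noindent{\small\textbf{Key words and phrases:} Tournament, Inversion
number, Polynomial kernel, Minimum rank, Submodular function.}

\section{Introduction}

Given an oriented graph $D$ and a set $X$ of its vertices, to
\emph{invert} $X$ is to reverse every arc having both ends in $X$.  A
list of sets is a \emph{decycling family} for $D$ if inverting them one
after another leaves no directed cycle.  Let
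\begin{equation*}
  \inv(D)=\min\{k \mid D \text{ has a decycling family of } k
  \text{ sets}\}.
\end{equation*}
This parameter was introduced by Belkhechine, Bouaziz, Boudabbous, and
Pouzet \cite{BBBP}.  Its computational complexity is studied in
\cite{BCH,APSSW,BHHRRS,ACJS}.  For general oriented graphs, deciding
whether $\inv(D)\leq k$ is NP-complete for each fixed $k\geq1$
\cite{BCH,APSSW}.  Tournaments behave differently.  Those with
$\inv(T)\leq k$ are described by finitely many forbidden subtournaments
\cite{BBBP}, and Alon, Powierski, Savery, Scott, and Wilmer showed that
recognizing them is fixed-parameter tractable.

\begin{theorem}[{\cite[Theorem 6]{APSSW}}]\label{thm:fpt}
  For each fixed $k$, one can decide in time $O(n^2)$ whether a
  tournament $T$ on $n$ vertices has $\inv(T)\leq k$.
\end{theorem}

The constant in their running time is doubly exponential in $k$.  We are
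concerned with what can be done in time polynomial in both $n$ and $k$.

\begin{definition}
  \textsc{Tournament Inversion} is the problem of deciding, given a
  tournament $T$ and an integer $k\geq0$, whether $\inv(T)\leq k$.  A
  \emph{kernel} is a polynomial-time algorithm that replaces $(T,k)$ by
  an instance with the same answer whose size is bounded by a function
  of $k$.  The kernel is \emph{polynomial} if this function is a
  polynomial.
\end{definition}

Polynomial kernels are known when the inverted sets are required to be
small.  Sets of size 2 give the feedback arc set problem in tournaments,
which has a kernel with $O(k)$ vertices \cite{BFGPPST}.  The result
closest to ours is due to Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald,
and Silva.

\begin{theorem}[{\cite[Theorem 1.12]{BHHRRS}}]\label{thm:bounded}
  Fix $\varepsilon>0$.  Deciding whether a tournament has a decycling
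  family of at most $k$ sets, each with at most $p$ vertices, admits a
  kernel with at most $(1+\varepsilon)k^2p^3$ vertices.
\end{theorem}

Immediately after this theorem, they point out that the existence of a
polynomial kernel for \textsc{Tournament Inversion} itself is open.  In
the setting of Theorem~\ref{thm:bounded}, a solution changes at most
$k\binom p2$ arcs.  Without a bound on $p$, a single inversion may change
a constant fraction of all the arcs, so a yes-instance need not have a
small feedback arc set.  In this paper we settle the question.

\begin{theorem}\label{thm:main}
  There is a deterministic polynomial-time algorithm that, given a
  tournament $T$ and an integer $k\geq0$, returns a subtournament $T'$ of
  $T$ on fewer than $202(k+2)^2$ vertices such that
  \begin{equation*}
    \min\{\inv(T'),k+1\}=\min\{\inv(T),k+1\}.
  \end{equation*}
  Any decycling family of at most $k$ sets for $T'$ can be extended in
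  polynomial time to one for $T$ with the same number of sets.  In
  particular, \textsc{Tournament Inversion} has a polynomial kernel.
\end{theorem}

We fix some notation.

\begin{definition}
  The vertex set of a tournament $T$ is $V(T)$, its order is $|T|$, and
  the set of out-neighbors of $v$ is $N^+(v)$.  All vector spaces are
  over the field $\F$ of order 2.  The characteristic vector of a set $X$
  is $\one_X$, and $\one_v=\one_{\{v\}}$.  A tournament is
  \emph{transitive with ordering} $v_1,\ldots,v_n$ if
  $N^+(v_i)=\{v_{i+1},\ldots,v_n\}$ for every $i$.  A tournament has such
  an ordering exactly when it has no directed cycle.
\end{definition}

\begin{observation}[see {\cite[Section 1.2]{APSSW}}]\label{obs:spread}
  For every vertex $v$ of $T$,
  \begin{equation*}
    \inv(T-v)\leq\inv(T)\leq\inv(T-v)+2.
  \end{equation*}
\end{observation}

For the upper bound, note that inverting $N^+(v)$ and then
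$N^+(v)\cup\{v\}$ makes $v$ a sink and leaves $T-v$ unchanged.

Besides Gaussian elimination and the computation of a maximum matching in
a graph \cite{Edmonds}, we need one algorithmic tool.  A set function $f$
is \emph{submodular} if $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ for all $X$
and $Y$.

\begin{theorem}[\cite{IFF,Schrijver}]\label{thm:sfm}
  Let $f$ be an integer-valued submodular function on the subsets of a
  finite set $Q$.  A set minimizing $f$ can be found deterministically,
  with a number of arithmetic operations and evaluations of $f$ that is
  polynomial in $|Q|$.
\end{theorem}

If $r(X)$ is the rank of the vectors indexed by $X$ in a given list, and
$c$ is a positive integer, then $c\,r(X)-|X|$ is submodular.  Functions of
this form are the only ones we minimize.

Our approach is to delete vertices one at a time.  To say which vertices
may be deleted, we use the following relaxation of a decycling family.

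\begin{definition}\label{def:layout}
  A \emph{layout} of a tournament $T$ consists of an ordering
  $v_1,\ldots,v_n$ of $V(T)$, a subspace $W$ of $\F^{V(T)}$, and vectors
  $w_1,\ldots,w_n\in W$ such that, for every $i$, the vectors
  \begin{equation*}
    \one_{N^+(v_i)}+w_i \quad\text{and}\quad
    \one_{\{v_{i+1},\ldots,v_n\}}
  \end{equation*}
  agree in all coordinates except possibly $v_i$.  The \emph{width} of
  the layout is $\dim W$.
\end{definition}

\begin{observation}\label{obs:layout}
  A decycling family $X_1,\ldots,X_k$ for $T$ gives a layout of width at
  most $k$.  Take the ordering of the resulting transitive tournament,
  let $W=\spn\{\one_{X_1},\ldots,\one_{X_k}\}$, and let $w_i$ be the sum
  of those $\one_{X_h}$ for which $v_i\in X_h$.
\end{observation}

\begin{definition}\label{def:redundant}
  A vertex $v$ of a tournament $T$ of order $n$ is \emph{$k$-redundant}
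  if the following holds.  For every layout of $T-v$ of width at most
  $k$, with ordering $v_1,\ldots,v_{n-1}$ and subspace $W$, there is some
  $j\in\{0,\ldots,n-1\}$ such that
  \begin{equation*}
    \one_{N^+(v)}+\one_{\{v_{j+1},\ldots,v_{n-1}\}}\in W.
  \end{equation*}
\end{definition}

This membership condition is the analogue for tournaments of the column
space test for a rank-preserving vertex in \cite[Section 3]{BGL}.

\begin{proposition}\label{prop:extend}
  Let $v$ be $k$-redundant in $T$.  Then any decycling family of at most
  $k$ sets for $T-v$ can be extended in polynomial time to one for $T$ by
  adding $v$ to some of its sets.  Consequently
  \begin{equation*}
    \min\{\inv(T-v),k+1\}=\min\{\inv(T),k+1\}.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $X_1,\ldots,X_s$ be the family, and use the layout of $T-v$ from
  Observation~\ref{obs:layout}.  There are an index $j$ and a set
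  $I\subseteq\{1,\ldots,s\}$ with
  \begin{equation*}
    \one_{N^+(v)}+\sum_{h\in I}\one_{X_h}
    =\one_{\{v_{j+1},\ldots,v_{n-1}\}}.
  \end{equation*}
  We can find them by solving one linear system for each $j$.  Add $v$ to
  the sets $X_h$ with $h\in I$.  After the inversions, $T-v$ is
  transitive with ordering $v_1,\ldots,v_{n-1}$, and the out-neighbors of
  $v$ are $v_{j+1},\ldots,v_{n-1}$.  Hence the whole tournament is
  transitive.  The last statement follows because
  $\inv(T-v)\leq\inv(T)$.
\end{proof}

It therefore suffices to find a $k$-redundant vertex in a large
yes-instance, without knowing any of its layouts.  In
Section~\ref{sec:ports} we encode a layout as a perfect matching on a
list of vectors.  Section~\ref{sec:general} gives a condition for
redundancy that mentions only these vectors, and Section~\ref{sec:find}
shows how to meet the condition in polynomial time.
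Theorem~\ref{thm:main} is proved in Section~\ref{sec:kernel} and extended
in Section~\ref{sec:other}.

\section{The matching determined by a layout}\label{sec:ports}

In Sections~\ref{sec:ports}--\ref{sec:find}, $T$ is a tournament with
vertex set $V$ and order $n\geq1$.  Let $V^*=V\cup\{*\}$, where $*$ is a
new symbol, and regard $\F^V$ as the subspace of $\F^{V^*}$ in which the
coordinate $*$ is zero.

We give each vertex two ends and record an ordering by the way it pairs
the ends.  This device is familiar from the breakpoint graph in the
theory of sorting by reversals \cite{BP}.

\begin{definition}
  The elements of $P=V^*\times\{0,1\}$ are the \emph{ports} of $T$, and
  the first coordinate of a port is its \emph{owner}.  Each port $p$ has
  a vector $a(p)\in\F^{V^*}$, given for $v\in V$ by
  \begin{equation*}
    a(v,0)=\one_{N^+(v)\cup\{*\}},\qquad
    a(v,1)=\one_{N^+(v)\cup\{v,*\}},
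  \end{equation*}
  and by $a(*,0)=\one_*$ and $a(*,1)=\one_{V^*}$.  A \emph{link} is a set
  $e=\{p,q\}$ of two ports with different owners, and its
  \emph{difference} is $d(e)=a(p)+a(q)$.  A \emph{matching} is a set of
  pairwise disjoint links.
\end{definition}

\begin{observation}\label{obs:span}
  The vectors $a(p)$, $p\in P$, span $\F^{V^*}$, since $a(*,0)=\one_*$
  and $a(v,0)+a(v,1)=\one_v$ for $v\in V$.
\end{observation}

\begin{proposition}\label{prop:matching}
  Fix a layout of $T$, and let $g_i=\one_{\{v_{i+1},\ldots,v_n,*\}}$ for
  $0\leq i\leq n$.  Then $g_0,\ldots,g_n$ is a basis of $\F^{V^*}$, and
  there is a map $\gamma\colon P\to\{0,\ldots,n\}$ such that
  \begin{enumerate}[(a)]
  \item $a(p)+g_{\gamma(p)}\in W$ for every port $p$, and
  \item $\gamma^{-1}(i)$ is a link for every $i$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The supports of the $g_i$ form a strictly decreasing chain of $n+1$
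  nonempty sets, so the $g_i$ are a basis.  Let $1\leq i\leq n$.  By
  Definition~\ref{def:layout}, both $a(v_i,0)+w_i$ and $a(v_i,1)+w_i$
  agree with $g_i$ outside the coordinate $v_i$.  They differ from each
  other in that coordinate, so
  \begin{equation*}
    \{a(v_i,0)+w_i,\ a(v_i,1)+w_i\}=\{g_{i-1},\,g_i\}.
  \end{equation*}
  For a port $p$ owned by $v_i$, define $\gamma(p)$ by
  $a(p)+w_i=g_{\gamma(p)}$.  Let $\gamma(*,1)=0$ and $\gamma(*,0)=n$.
  Then (a) holds.  If we write $v_0=v_{n+1}=*$, then $\gamma^{-1}(i)$
  consists of one port owned by $v_i$ and one owned by $v_{i+1}$, which
  gives (b).
\end{proof}

\begin{definition}
  The \emph{matching of the layout} is
  $M=\{\gamma^{-1}(i)\mid 0\leq i\leq n\}$.
\end{definition}

The $n+1$ links of $M$ partition $P$.  By
Proposition~\ref{prop:matching}(a),
\begin{equation}\label{eq:inW}
  d(e)\in W\quad\text{for every } e\in M.
\end{equation}

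\begin{example}\label{ex:triangle}
  Let $T$ be the directed triangle $1\to2\to3\to1$.  Inverting $\{1,3\}$
  makes it transitive with ordering $1,2,3$.  With coordinates listed as
  $1,2,3,*$, the vectors of the ports are the columns of
  \begin{equation*}
    \begin{array}{cc|cc|cc|cc}
      (*,1)&(1,0)&(1,1)&(2,1)&(2,0)&(3,0)&(3,1)&(*,0)\\ \hline
      1&0&1&0&0&1&1&0\\
      1&1&1&1&0&0&0&0\\
      1&0&0&1&1&0&1&0\\
      1&1&1&1&1&1&1&1
    \end{array}
  \end{equation*}
  The vertical lines separate the four links of $M$.  Each has difference
  $\one_{\{1,3\}}$, and this vector spans $W$.
\end{example}

\section{General theorems on matchings}\label{sec:general}

\subsection{Definitions}

\begin{definition}\label{def:dense}
  The \emph{rank} of a matching $E$ is
  $\rho(E)=\dim\spn\{d(e)\mid e\in E\}$.  For a positive integer $\tau$,
  we say that $E$ is \emph{$\tau$-dense} if
  \begin{equation*}
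    |E\setminus E_0|\geq\tau\bigl(\rho(E)-\rho(E_0)\bigr)
    \quad\text{for every } E_0\subseteq E.
  \end{equation*}
\end{definition}

In other words, the matroid of the differences has strength at least
$\tau$; compare \cite{Cunningham}.  Notice that this definition does not
refer to a layout.

\begin{example}
  If $N^+(u)=N^+(v)\cup\{v\}$, then the link $\{(u,0),(v,1)\}$ has
  difference zero.  By itself it is a $\tau$-dense matching for every
  $\tau$.  The matching in Example~\ref{ex:triangle} is 4-dense but not
  5-dense.
\end{example}

\subsection{Theorems}

We first show that a matching of small rank is almost contained in the
matching of every layout of small width.

\begin{lemma}\label{lem:count}
  Fix a layout of $T$ with subspace $W$ and matching $M$.  Let $E$ be any
  matching, and let $U$ be a subspace of $\F^{V^*}$ that contains $W$ and
  contains $d(e)$ for every $e\in E$.  Then
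  $|E\setminus M|\leq2\dim U$.
\end{lemma}

\begin{proof}
  Form a multigraph on $\{0,\ldots,n\}$ with one edge joining $\gamma(p)$
  and $\gamma(q)$ for each link $\{p,q\}\in E\setminus M$.  There are no
  loops, since $\gamma(p)=\gamma(q)$ would put $\{p,q\}$ in $M$.  Every
  degree is at most 2, since each fiber of $\gamma$ has two ports and the
  links of $E$ are disjoint.  So each component is a path or a cycle of
  length at least 2.  Removing one edge from every cycle leaves a forest
  with at least $|E\setminus M|/2$ edges.

  As the $g_i$ are a basis, the vectors $g_{\gamma(p)}+g_{\gamma(q)}$
  belonging to the edges of a forest are linearly independent.  By
  Proposition~\ref{prop:matching}(a), each of them lies in
  $d(\{p,q\})+W\subseteq U$.
\end{proof}

\begin{theorem}\label{thm:dense}
  Let $n\geq2$ and let $E$ be a $(2k+5)$-dense matching of $T$.  If
  $v\in V$ owns a port in some link of $E$, then $v$ is $k$-redundant.
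\end{theorem}

\begin{proof}
  Fix a layout of $T-v$ of width at most $k$.  Throughout this proof,
  $W$, $g_i$, $\gamma$, and $M$ refer to this layout.  Let $\pi$ be the
  linear map that deletes the coordinate $v$.  The ports of $T-v$ are the
  ports of $T$ not owned by $v$, and the vector of such a port $q$ in
  $T-v$ is $\pi(a(q))$.  We continue to compute $a$, $d$, and $\rho$ in
  $T$.

  Let $E'$ consist of the links of $E$ containing no port of $v$.  Then
  $E'$ is a matching of $T-v$ and $|E\setminus E'|\leq2$.  Let
  \begin{equation*}
    E_0=E'\cap M,\qquad \delta=\rho(E)-\rho(E_0),\qquad
    U=W+\spn\{\pi(d(e))\mid e\in E\}.
  \end{equation*}
  By \eqref{eq:inW}, applied in $T-v$, we have $\pi(d(e))\in W$ for every
  $e\in E_0$.  Therefore
  \begin{equation}\label{eq:dimU}
    \dim U\leq\dim W+\delta\leq k+\delta.
  \end{equation}
  Lemma~\ref{lem:count}, applied to $E'$ in $T-v$, gives
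  $|E'\setminus E_0|\leq2(k+\delta)$.  Since $E$ is $(2k+5)$-dense,
  \begin{equation*}
    (2k+5)\delta\leq|E\setminus E_0|\leq2(k+\delta)+2.
  \end{equation*}
  Thus $(2k+3)\delta\leq2k+2$, so $\delta=0$.  By \eqref{eq:dimU}, $U=W$.

  Now choose $\{p,q\}\in E$ with $p$ owned by $v$.  The two ports of a
  link have different owners, so $q$ is a port of $T-v$.  Both
  $\pi(a(p))+\pi(a(q))$ and $\pi(a(q))+g_{\gamma(q)}$ lie in $W$.  Adding
  them, and using $\pi(a(p))=\one_{N^+(v)\cup\{*\}}$, we get
  \begin{equation*}
    \one_{N^+(v)\cup\{*\}}+g_{\gamma(q)}\in W.
  \end{equation*}
  This is the condition in Definition~\ref{def:redundant} with
  $j=\gamma(q)$.
\end{proof}

When $k=0$, the constant $2k+5$ cannot be lowered.  The directed triangle
has a 4-dense matching that covers every port, but
Proposition~\ref{prop:extend} shows that none of its vertices is
0-redundant.

\begin{lemma}\label{lem:extract}
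  Let $E$ be a matching, and let $F\subseteq E$ minimize
  $\tau\rho(F)-|F|$.  Then $F$ is $\tau$-dense.  If some $E_1\subseteq E$
  satisfies $|E_1|>\tau\rho(E_1)$, then $F$ is nonempty.
\end{lemma}

\begin{proof}
  For $F_0\subseteq F$ we have
  $\tau\rho(F)-|F|\leq\tau\rho(F_0)-|F_0|$, which is the inequality in
  Definition~\ref{def:dense}.  If $E_1$ exists, the minimum is negative,
  whereas the empty set has value zero.
\end{proof}

\section{Finding a dense matching}\label{sec:find}

By \eqref{eq:inW}, the matching $M$ of a layout of width $k$ has $n+1$
links and rank at most $k$.  If we knew $M$, then for large $n$
Lemma~\ref{lem:extract} would supply a nonempty dense matching.  We do
not know $M$, but we will compute a subspace of dimension $O(k^2)$ that
contains the differences of many of its links.

Until Theorem~\ref{thm:find}, let $k\geq1$ and fix a layout of $T$ of
width at most $k$, with subspace $W$ and matching $M$.  The layout is
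used in the analysis only.

\subsection{Closing a set of ports}

\begin{definition}\label{def:hull}
  For $X\subseteq P$, let $A(X)=\spn\{a(p)\mid p\in X\}$, and let
  \begin{equation*}
    r(X)=\dim A(X),\qquad Z(X)=A(X)\cap A(P\setminus X).
  \end{equation*}
  A \emph{hull} of $S\subseteq P$ is a set $X$ that minimizes
  $3r(X)-|X|$ subject to $S\subseteq X\subseteq P$.
\end{definition}

These objects depend only on $T$.  A hull can be found in polynomial time
by applying Theorem~\ref{thm:sfm} to the function
$Y\mapsto3r(S\cup Y)-|S\cup Y|$ on the subsets of $P\setminus S$.

For $X\subseteq P$, let $t(X)$ be the number of links of $M$ that meet
$X$.

\begin{lemma}\label{lem:rank}
  For every $X\subseteq P$, $|r(X)-t(X)|\leq k$.
\end{lemma}

\begin{proof}
  The space $G=\spn\{g_{\gamma(p)}\mid p\in X\}$ has dimension $t(X)$,
  and $A(X)+W=G+W$ by Proposition~\ref{prop:matching}(a).  If this common
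  space has dimension $s$, then $r(X)$ and $t(X)$ both lie between $s-k$
  and $s$.
\end{proof}

Let $\overline S$ be the union of the links of $M$ that meet $S$.  Given
a hull $X$ of $S$, call a link $e\in M$ \emph{exceptional} for $(S,X)$ if
$e\cap X\neq e\cap\overline S$.

\begin{lemma}\label{lem:hull}
  Let $X$ be a hull of $S$.  Then
  \begin{enumerate}[(a)]
  \item at most $6k$ links of $M$ are exceptional for $(S,X)$, and
  \item $\dim Z(X)\leq8k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $t(\overline S)=t(S)$ and $|\overline S|=2t(S)$.  Using
  Lemma~\ref{lem:rank}, the minimality of $X$, and Lemma~\ref{lem:rank}
  again,
  \begin{equation}\label{eq:hull}
    3t(X)-|X|\leq3r(X)-|X|+3k
    \leq3r(\overline S)-|\overline S|+3k\leq t(S)+6k.
  \end{equation}
  A link of $M$ contributes $0$, $2$, or $1$ to $3t(X)-|X|$ according as
  it has $0$, $1$, or $2$ ports in $X$.  There are two kinds of links.
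  \begin{enumerate}[\quad I.]
  \item The link meets $S$.  It contributes 2 if it is exceptional and 1
    otherwise.
  \item The link misses $S$.  It contributes at least 1 if it is
    exceptional and 0 otherwise.
  \end{enumerate}
  Hence $3t(X)-|X|$ is at least $t(S)$ plus the number of exceptional
  links, and (a) follows from \eqref{eq:hull}.

  The number of links of $M$ with exactly one port in $X$ is
  $t(X)+t(P\setminus X)-(n+1)$, and all of these are exceptional.  By
  Observation~\ref{obs:span}, Lemma~\ref{lem:rank}, and (a),
  \begin{align*}
    \dim Z(X)&=r(X)+r(P\setminus X)-(n+1)\\
    &\leq t(X)+t(P\setminus X)-(n+1)+2k\leq8k.\qedhere
  \end{align*}
\end{proof}

\subsection{A small space containing many differences}

Partition the $2(n+1)$ ports arbitrarily into sets $S_1,\ldots,S_{4k}$
whose sizes differ by at most one.  Let $X_i$ be a hull of $S_i$, and let
\begin{equation}\label{eq:Z}
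  Z=Z(X_1)+\cdots+Z(X_{4k}).
\end{equation}

\begin{lemma}\label{lem:capture}
  We have $\dim Z\leq32k^2$, and at least $\frac{n+1}2-30k^2-k$ links
  $e\in M$ satisfy $d(e)\in Z$.
\end{lemma}

\begin{proof}
  The bound on $\dim Z$ follows from Lemma~\ref{lem:hull}(b).

  Let $M_i$ be the set of links of $M$ that meet $X_i$.  Each of them
  meets $S_i$ or is exceptional for $(S_i,X_i)$, so
  \begin{equation*}
    |M_i|\leq|S_i|+6k\leq\frac{n+1}{2k}+1+6k.
  \end{equation*}
  Let $D_i=\spn\{d(e)\mid e\in M\setminus M_i\}$.  Then
  $D_i\subseteq A(P\setminus X_i)$ by the definition of $M_i$, and
  $D_i\subseteq W$ by \eqref{eq:inW}.  Start from $W$ and intersect with
  $D_1,D_2,\ldots,D_{4k}$ in turn.  The dimension drops at most $k$
  times.  If $I$ is the set of indices at which it drops, then
  $|I|\leq k$ and
  \begin{equation}\label{eq:I}
    W\cap\bigcap_{i\in I}D_i\subseteq D_j
    \quad\text{for every } j\in\{1,\ldots,4k\}.
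  \end{equation}

  Discard from $M$ all links in $\bigcup_{i\in I}M_i$, and all links that
  are exceptional for one of the $4k$ pairs $(S_j,X_j)$.  The number of
  discarded links is at most
  \begin{equation*}
    k\left(\frac{n+1}{2k}+1+6k\right)+4k\cdot6k=\frac{n+1}2+30k^2+k.
  \end{equation*}
  Let $e$ be a link that remains.  It meets some $S_j$ and is not
  exceptional for $(S_j,X_j)$, so $e\subseteq X_j$ and
  $d(e)\in A(X_j)$.  Also $d(e)\in W$, and $d(e)\in D_i$ for every
  $i\in I$.  By \eqref{eq:I},
  $d(e)\in D_j\subseteq A(P\setminus X_j)$.  Thus
  $d(e)\in Z(X_j)\subseteq Z$.
\end{proof}

We can now produce the matching.  The set $B$ in the next theorem is
needed only in Section~\ref{sec:oriented}.  Let
\begin{equation*}
  c(k)=192k^2+20k.
\end{equation*}

\begin{theorem}\label{thm:find}
  There is a deterministic polynomial-time algorithm that takes an
  integer $k\geq1$, a tournament $T$ of order $n\geq c(k)$, and a set
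  $B\subseteq V(T)$ with $|B|\leq k$, and does one of the following.
  \begin{enumerate}[(a)]
  \item It returns a nonempty $(2k+5)$-dense matching that uses no port
    owned by a vertex of $B$.
  \item It reports, correctly, that $T$ has no layout of width at most
    $k$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Compute the space $Z$ in \eqref{eq:Z}.  Find a maximum matching $E$ in
  the graph on $P$ whose edges are the links $e$ with $d(e)\in Z$.  Let
  $E'$ be obtained from $E$ by removing the links, at most $2k$ in
  number, that contain a port owned by a vertex of $B$.  Use
  Theorem~\ref{thm:sfm} to find $F\subseteq E'$ minimizing
  $(2k+5)\rho(F)-|F|$.  Return $F$ if it is nonempty, and report (b)
  otherwise.  Since $k\leq n$, the running time is polynomial in $n$.

  By Lemma~\ref{lem:extract}, $F$ is always $(2k+5)$-dense.  It remains
  to show that $F$ is nonempty when $T$ has a layout of width at most
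  $k$.  Let $W$ and $M$ belong to such a layout.  The links counted in
  Lemma~\ref{lem:capture} form a matching in the graph above, so
  \begin{equation*}
    |E|\geq\frac{n+1}2-30k^2-k.
  \end{equation*}
  Lemma~\ref{lem:count} with $U=Z+W$ gives
  $|E\setminus M|\leq64k^2+2k$.  Since $\frac{n+1}2>96k^2+10k$,
  \begin{equation*}
    |E'\cap M|\geq\frac{n+1}2-94k^2-5k>(2k+5)k.
  \end{equation*}
  By \eqref{eq:inW}, $\rho(E'\cap M)\leq k$.  Lemma~\ref{lem:extract},
  with $E_1=E'\cap M$, now shows that $F$ is nonempty.
\end{proof}

\section{The kernel}\label{sec:kernel}

Every link has a port whose owner is not $*$.  So
Theorems~\ref{thm:dense} and~\ref{thm:find}, with $B=\emptyset$, give the
following.

\begin{corollary}\label{cor:redundant}
  Given $\ell\geq1$ and a tournament $T$ with $|T|\geq c(\ell)$, one can
  in polynomial time either find an $\ell$-redundant vertex of $T$ or
  conclude that $T$ has no layout of width at most $\ell$.
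\end{corollary}

\begin{proposition}\label{prop:reduce}
  There is a deterministic polynomial-time procedure that, given
  $\ell\geq1$ and a tournament $T$, either rejects $T$ or returns a
  subtournament $T'$ with $|T'|<c(\ell)$ and
  \begin{equation*}
    \min\{\inv(T'),\ell+1\}=\min\{\inv(T),\ell+1\}.
  \end{equation*}
  It rejects $T$ only if $\inv(T)>\ell$.
\end{proposition}

\begin{proof}
  As long as the current tournament has at least $c(\ell)$ vertices,
  apply Corollary~\ref{cor:redundant}.  If an $\ell$-redundant vertex is
  found, delete it.  By Proposition~\ref{prop:extend}, this preserves
  $\min\{\inv,\ell+1\}$.  If none is found, reject.  In that case the
  current tournament has inversion number greater than $\ell$ by
  Observation~\ref{obs:layout}, and therefore so does $T$.
\end{proof}

This is already a polynomial kernel, since a rejected input can be
replaced by the directed triangle with parameter 0.  One more step
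ensures that the output is always a subtournament.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\ell=k+2$ and $n=|T|$.  List the vertices of $T$ in any order, and
  let $T_j$ be induced by the first $j$ of them, for $0\leq j\leq n$.
  Apply Proposition~\ref{prop:reduce} to each $T_j$.  Let $j$ be the
  largest index for which $T_j$ is not rejected; there is one because
  $T_0$ is not rejected.  Return the subtournament $T'$ obtained from
  $T_j$.  As $\ell\geq2$, we have $|T'|<c(\ell)\leq202\ell^2$.
  \begin{enumerate}[\quad I.]
  \item $j=n$.  Then $\min\{\inv(T'),k+3\}=\min\{\inv(T),k+3\}$, which
    implies the required equality.  A decycling family of at most $k$
    sets for $T'$ is extended to $T$ by restoring the deleted vertices in
    reverse order, using Proposition~\ref{prop:extend} each time.
  \item $j<n$.  Then $T_{j+1}$ was rejected, so
    $\inv(T)\geq\inv(T_{j+1})\geq k+3$.  By
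    Observation~\ref{obs:spread}, $\inv(T_j)\geq k+1$, and hence
    $\inv(T')\geq k+1$.  Both sides of the required equality are $k+1$,
    and there is no family to extend.\qedhere
  \end{enumerate}
\end{proof}

\section{Kernels for related problems}\label{sec:other}

Decycling families played no part in the proofs in
Sections~\ref{sec:ports}--\ref{sec:find}.  Those results therefore apply
to other problems whose solutions give layouts.

\subsection{Tournament minimum rank}

We recall a parameter from \cite{BJMO}.

\begin{definition}
  Given an ordering of $V(T)$, an arc is \emph{backward} if its head
  precedes its tail.  The \emph{tournament minimum rank} $\tmr(T)$ is the
  least rank of a symmetric matrix $R$ over $\F$, indexed by $V(T)$, for
  which some ordering has the following property: for $u\neq v$,
  $R_{uv}=1$ exactly when the arc between $u$ and $v$ is backward.  The
  diagonal of $R$ is arbitrary.
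\end{definition}

\begin{theorem}\label{thm:tmr}
  There is a deterministic polynomial-time algorithm that, given a
  tournament $T$ and an integer $k\geq0$, returns a subtournament $T'$ on
  fewer than $202(k+2)^2$ vertices such that
  $\min\{\tmr(T'),k+1\}=\min\{\tmr(T),k+1\}$.
\end{theorem}

\begin{proof}
  Section~\ref{sec:kernel} uses three facts about $\inv$:
  Observation~\ref{obs:spread}, Observation~\ref{obs:layout}, and
  Proposition~\ref{prop:extend}.  We check the counterpart of each for
  $\tmr$.

  Removing a row and a column from a matrix lowers its rank by 0, 1, or
  2.  Hence $\tmr(T-v)\leq\tmr(T)\leq\tmr(T-v)+2$.

  An ordering and a matrix $R$ as in the definition give a layout whose
  width is the rank of $R$.  Take $W$ to be the column space of $R$, and
  take $w_i$ to be the column indexed by $v_i$.

  Finally, let $v$ be $\ell$-redundant and suppose that
  $\tmr(T-v)\leq\ell$.  Choose an ordering $v_1,\ldots,v_{n-1}$ and a
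  matrix $R$ attaining $\tmr(T-v)$.  There are an index $j$ and a vector
  $y$ with $\one_{N^+(v)}+\one_{\{v_{j+1},\ldots,v_{n-1}\}}=Ry$.  Insert
  $v$ into the ordering after the first $j$ vertices.  The arc between
  $v$ and $u$ is then backward exactly when $(Ry)_u=1$.  As for a
  rank-preserving vertex in \cite[Section 3]{BGL}, the bordered matrix
  \begin{equation*}
    \begin{bmatrix} R & Ry\\ y^TR & y^TRy\end{bmatrix}
  \end{equation*}
  has the same rank as $R$.  Thus $\tmr(T)=\tmr(T-v)$.
\end{proof}

\subsection{Oriented graphs}\label{sec:oriented}

Deciding whether $\inv(D)\leq1$ is NP-complete for oriented graphs
\cite{BCH}, so they have no kernel with parameter $k$ alone unless
$\mathrm{P}=\mathrm{NP}$.  Let $b(D)$ be the number of vertices of $D$
that are non-adjacent to some other vertex.  Thus $b(D)=0$ exactly when
$D$ is a tournament.

A \emph{completion} of $D$ is a tournament on the same vertex set that
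contains every arc of $D$.

\begin{observation}[see {\cite[Section 2]{APSSW}}]\label{obs:completion}
  For every oriented graph $D$, $\inv(D)$ is the minimum of $\inv(T)$
  over all completions $T$ of $D$.
\end{observation}

\begin{theorem}\label{thm:oriented}
  The problem of deciding whether $\inv(D)\leq k$, given an oriented
  graph $D$ and an integer $k\geq1$, has a kernel with fewer than
  $212(k+b(D))^2$ vertices.
\end{theorem}

\begin{proof}
  Let $B$ be the set of vertices counted by $b(D)$, and let
  $\ell=k+|B|$.  If $D$ has fewer than $c(\ell)\leq212\ell^2$ vertices,
  return $(D,k)$.  Otherwise choose any completion $T$, and apply
  Theorem~\ref{thm:find} to $\ell$, $T$, and $B$.

  Suppose that $\inv(D)\leq k$.  By Observations~\ref{obs:completion}
  and~\ref{obs:layout}, some completion $\widetilde T$ has a layout of
  width at most $k$, say with subspace $W$.  The out-neighborhoods of a
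  vertex in $T$ and in $\widetilde T$ differ only within $B$.  Keeping
  the ordering, replacing $W$ by $W+\spn\{\one_u\mid u\in B\}$, and
  adjusting the vectors $w_i$ accordingly, we get a layout of $T$ of
  width at most $\ell$.  So if outcome (b) occurs, then $\inv(D)>k$, and
  we return the directed triangle with parameter 0.

  Otherwise we have a nonempty $(2\ell+5)$-dense matching $F$ that uses
  no port owned by a vertex of $B$.  The vectors of the ports it uses are
  the same in every completion, so $F$ is $(2\ell+5)$-dense in every
  completion.  Choose a vertex $v$ that owns one of these ports.  By
  Theorem~\ref{thm:dense}, $v$ is $\ell$-redundant in every completion.
  Each completion of $D-v$ is obtained by deleting $v$ from a completion
  of $D$.  Proposition~\ref{prop:extend} and
  Observation~\ref{obs:completion} now show that $\inv(D-v)\leq k$ if and
  only if $\inv(D)\leq k$.  Delete $v$ and repeat.  Since $v\notin B$,
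  the set $B$ does not change.
\end{proof}

\subsection{Summary}

An instance of \textsc{Tournament Inversion} can be reduced in polynomial
time to a subtournament on $O(k^2)$ vertices, with no restriction on the
sizes of the inverted sets.  The same holds for tournament minimum rank,
and oriented graphs have a kernel with $O((k+b(D))^2)$ vertices.  We have
made no attempt to optimize the constants.  We also prove no lower bound,
and we do not know whether $O(k)$ vertices can be achieved when the
output is allowed to be an arbitrary tournament.

\end{document}
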